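\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mixing for compositions of inner functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the mixing theorem of Evdoridou, Fagella, Rippon and Stallard for forward compositions of centred inner functions, with better constants and fewer hypotheses. It rests on the observation that composition with a single map~$f$ contracts the discrepancy over arcs by the factor $(2+|f'(0)|)/3$, and it needs no estimate for orbits in the disc. We also prove their orbit estimate in a few lines, determine the best possible mixing rate to within a factor of~$2$, and deduce explicit lower bounds for entropy.
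\end{abstract}

\section{Introduction}
A bounded holomorphic function~$f$ in the unit disc~$\D$ is called \textit{inner} if its radial limits lie on $\partial\D$ almost everywhere, and \textit{centred} if $f(0)=0$. We use one symbol for a bounded harmonic or holomorphic function and for its radial limits, and $|E|$ stands for the length of a measurable set $E\subset\partial\D$. Given a sequence $(f_n)$, we always write $F_n=f_n\circ\cdots\circ f_1$, with $F_0$ the identity.

Pommerenke \cite{Pom} showed that forward compositions of centred inner functions mix exponentially fast on $\partial\D$ provided that $\sup_n|f_n'(0)|<1$. Evdoridou, Fagella, Rippon and Stallard recently removed this uniformity assumption \cite[Theorem~A]{EFRS}.

\begin{thm}\label{thm:mix}
Suppose that $f_n$, $n\in\N$, are centred inner functions, that $|f_n'(0)|\le\la_n$ with $0<a\le\la_n<1$, and that $\la_n\cdots\la_1\to0$. Put $\delta=(6(1/a+1))^{-1}$. There is a constant $K=K(a)$ such that
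\[
\left|\frac{|A\cap F_n^{-1}(E)|}{|E|}-\frac{|A|}{2\pi}\right|\le K(\la_n\cdots\la_1)^{\delta}
\]
whenever $A\subset\partial\D$ is an arc and $E\subset\partial\D$ has positive measure.
\end{thm}

Their proof follows Pommerenke's plan and has two parts. The first is the following estimate for orbits in~$\D$ \cite[Theorem~B]{EFRS}, which they reach through two weaker bounds and a backward iteration.

\begin{thm}\label{thm:orb}
Under the hypotheses of Theorem~\ref{thm:mix}, there is a constant $K=K(a)$ such that
\[
|F_n(z)|\le K\la_n\cdots\la_1\frac{|z|}{(1-|z|)^{1+2/a}},\quad\text{for }z\in\D.
\]
\end{thm}

The second part transfers this estimate to $\partial\D$, by enlarging and shrinking the arc~$A$, smoothing with the Poisson kernel and balancing the errors. Our proof uses neither part, and it gives the following stronger result.

\begin{thmA}
Let $f_n$, $n\in\N$, be centred inner functions with $|f_n'(0)|\le\la_n\le1$. Then
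\begin{equation}\label{eq:A}
\left|\frac{|A\cap F_n^{-1}(E)|}{|E|}-\frac{|A|}{2\pi}\right|\le\prod_{j=1}^n\frac{2+\la_j}{3}
\end{equation}
whenever $A\subset\partial\D$ is an arc and $E\subset\partial\D$ has positive measure. If $\la_j\ge a>0$ for all~$j$, then this product is at most $(\la_n\cdots\la_1)^{a/3}$.
\end{thmA}

Since $a/3>(6(1/a+1))^{-1}$, Theorem~\ref{thm:mix} follows, with $K=1$.

Each factor in \eqref{eq:A} comes from one map. For a bounded real harmonic function~$u$ in~$\D$ with $u(0)=0$, define the \textit{discrepancy}
\[
D(u):=\sup\left\{\left|\int_A u(\zeta)\,|d\zeta|\right| : A\text{ is an arc of }\partial\D\right\}.
\]

\begin{thmB}
Let $f:\D\to\D$ be holomorphic with $f(0)=0$, and let $u$ be a bounded real harmonic function in~$\D$ with $u(0)=0$. Then
\[
D(u\circ f)\le\frac{2+|f'(0)|}{3}\,D(u).
\]
\end{thmB}

To prove Theorem~B we integrate the Poisson formula by parts. This expresses a primitive of $u\circ f$ on the circle as the integral of a primitive of~$u$ against a kernel. The kernel can be taken to be non-negative, with mass $(2+|f'(0)|)/3$, because the Koebe function omits the slit $(-\infty,-1/4]$.

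Discrepancy is dual to total variation, so Theorem~B is in the spirit of the inequalities of Lasota and Yorke \cite{LY} for expanding maps, although it has no lower order term and assumes no regularity on $\partial\D$. Spectral gaps for inner functions on other spaces are studied in \cite{AN,IU}. See also \cite{FN} for criteria for non-autonomous mixing and ergodicity, and \cite{Shc} for mixing rates of analytic observables.

The proof of Theorem~A is complete by the end of Section~\ref{sec:A}, and the rest of the paper contains supplements. The first of these shows that Theorem~\ref{thm:orb} also has a short proof, and identifies the optimal mixing rate. Put
\[
\Pi_n:=\prod_{j=1}^n\frac{1+\la_j}{2},\qquad \Pi_0:=1.
\]

\begin{thmC}
Let $(f_n)$ and $(\la_n)$ be as in Theorem~A.
\begin{itemize}
\item[(a)] If $\la_j\ge a>0$ for all~$j$, then
\[
|F_n(z)|\le\la_n\cdots\la_1\frac{|z|}{(1-|z|)^{1+1/a}},\quad\text{for }z\in\D.
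\]
\item[(b)] The left side of \eqref{eq:A} is at most $2\Pi_n$.
\item[(c)] If $f_j(z)=z(z+\la_j)/(1+\la_jz)$ for all~$j$, then the supremum over $A$ and~$E$ of the left side of \eqref{eq:A} is at least $\Pi_n$.
\end{itemize}
\end{thmC}

We do not know whether the factor~$2$ in part~(b) can be dropped.

Both \cite{Pom} and \cite{EFRS} apply mixing to entropy, and we recall the definitions used in \cite{EFRS}. For a finite measurable partition $\mathcal A$ of $\partial\D$, let
\[
S_n(\mathcal A):=\sum_C|C|\log\frac{2\pi}{|C|},
\]
where $C$ runs over the sets $\bigcap_{j=0}^nF_j^{-1}(I_j)$ with $I_0,\ldots,I_n\in\mathcal A$. The \textit{lower entropy} and the \textit{metric entropy} of $(f_n)$ are
\[
\underline h:=\sup_{\mathcal A}\liminf_{n\to\infty}\frac{S_n(\mathcal A)}{n+1}
\quad\text{and}\quad
h:=\sup_{\mathcal A}\limsup_{n\to\infty}\frac{S_n(\mathcal A)}{n+1}.
\]
Next, let $X$ be the set of full measure in $\partial\D$ on which every $F_j$ has a radial limit of modulus~$1$. Let $N(n,\eta)$ be the largest size of a subset of~$X$ whose points are at least~$\eta$ apart in the metric $d_n(\zeta,\zeta')=\max_{0\le j\le n}|F_j(\zeta)-F_j(\zeta')|$. The \textit{topological entropy} is
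\[
h_{\rm top}:=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log N(n,\eta).
\]

\begin{thmD}
Let $f_n$, $n\in\N$, be centred inner functions, and put $\la_n=|f_n'(0)|$ and $s_n=\frac1n\log(1/\Pi_n)$. Then
\[
\underline h\ge2\pi\liminf_{n\to\infty}s_n,\qquad
h\ge2\pi\limsup_{n\to\infty}s_n,\qquad
h_{\rm top}\ge\limsup_{n\to\infty}s_n.
\]
\end{thmD}

As $s_n\ge\frac1{2n}\sum_{j=1}^n(1-\la_j)$, this gives \cite[Theorems~C and~D]{EFRS} with the absolute constants $\pi$ and $1/2$, respectively. The zero entropy example \cite[Theorem~E]{EFRS} is independent of these results and is not considered here.

\section{Preliminary results}
We use the classical fact that a bounded harmonic function in~$\D$ has radial limits almost everywhere and is their Poisson integral. We also use the Koebe function
\[
k(w)=\frac{w}{(1-w)^2}=\frac14\left(\frac{1+w}{1-w}\right)^2-\frac14 .
\]
Since $(1+w)/(1-w)$ has positive real part in~$\D$, every real value of~$k$ in~$\D$ exceeds $-1/4$.

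Our first lemma refines the bound $\Re q\ge-1/2$, which is a special case of a subordination theorem of Suffridge \cite{Suf}. The method of looking at an extremal boundary point goes back to Jack \cite{Jack} and to Miller and Mocanu \cite{MM}; for versions of it that take account of the first coefficient, see \cite{ANR}. None of these results is assumed below.

\begin{lem}\label{lem:key}
Let $g$ be holomorphic in a neighbourhood of $\overline\D$, with $g(0)=0$ and $|g|<1$, and define~$q$ by
\begin{equation}\label{eq:q}
zq'(z)=k(g(z)),\qquad q(0)=0.
\end{equation}
Then $\Re q\ge-(2+|g'(0)|)/6$ on $\overline\D$.
\end{lem}

\begin{proof}
Let $-M$ be the minimum of $\Re q$ on $\overline\D$. It is attained on $\partial\D$, and by rotating the variable~$z$ we may assume that it is attained at~$1$. Thus $v=M+\Re q$ is non-negative and $v(1)=0$. The tangential derivative of~$v$ vanishes at~$1$, so $q'(1)=k(g(1))$ is real and hence exceeds $-1/4$. By the Poisson formula and Fatou's lemma,
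\[
\frac14>-q'(1)=\lim_{r\to1^-}\frac{v(r)}{1-r}
=\lim_{r\to1^-}\frac1{2\pi}\int_0^{2\pi}\frac{(1+r)\,v(e^{i\theta})}{|e^{i\theta}-r|^2}\,d\theta
\ge\frac1{2\pi}\int_0^{2\pi}\frac{v(e^{i\theta})}{1-\cos\theta}\,d\theta.
\]
Now $(1-\cos\theta)(3+\cos\theta)\le4$ and $v(z)=M+\Re(g'(0)z+\cdots)$, so
\[
\frac14>\frac1{2\pi}\int_0^{2\pi}\frac{3+\cos\theta}{4}\,v(e^{i\theta})\,d\theta
=\frac{3M}4+\frac{\Re g'(0)}8.
\]
Hence $6M<2+|g'(0)|$.
\end{proof}

The only property of inner functions that we need is the classical case of equality in L\"owner's lemma. For completeness, we include the usual proof.

\begin{lem}[L\"owner's lemma]\label{lem:Lowner}
A centred inner function~$f$ preserves length on $\partial\D$. Moreover, if $u$ is bounded and harmonic in~$\D$, with boundary values~$\varphi$, then $u\circ f$ has boundary values $\varphi\circ f$ almost everywhere.
\end{lem}

\begin{proof}
Let $\omega_z$ denote harmonic measure at $z\in\D$. If $u$ is continuous on $\overline\D$, then the second statement is clear, and the Poisson formula gives
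\[
\int\varphi\,d\omega_{f(z)}=u(f(z))=\int\varphi\circ f\,d\omega_z.
\]
So $f$ pushes $\omega_z$ forward to $\omega_{f(z)}$, and the case $z=0$ is the first statement. The two integrals therefore agree for every bounded measurable~$\varphi$, which shows that $u\circ f$ is always the Poisson integral of $\varphi\circ f$.
\end{proof}

In particular, a composition of centred inner functions is inner, and its boundary map is almost everywhere the composition of their boundary maps.

\section{Proof of Theorem~B}\label{sec:B}
Put $c=(2+|f'(0)|)/3$. Since $u(0)=0$, the primitives of $t\mapsto u(e^{it})$ are $2\pi$-periodic and have oscillation $D(u)$. Let $H$ be the primitive that satisfies
\[
0\le H\le D(u).
\]
The $t$-derivative of the Poisson kernel $\Re\frac{1+e^{-it}w}{1-e^{-it}w}$ is $2\Im k(e^{-it}w)$. So, on integrating the Poisson formula by parts, we obtain
\begin{equation}\label{eq:parts}
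u(w)=-\frac1\pi\int_0^{2\pi}H(t)\Im k(e^{-it}w)\,dt,\quad\text{for }w\in\D.
\end{equation}

Fix $\rho\in(0,1)$, let $q_t$ be defined by \eqref{eq:q} with $g(z)=e^{-it}f(\rho z)$, and put
\[
\widetilde H(\theta):=\frac1{2\pi}\int_0^{2\pi}H(t)\left(c+2\Re q_t(e^{i\theta})\right)dt.
\]
We have $\frac{\partial}{\partial\theta}\Re q_t(e^{i\theta})=-\Im k(e^{-it}f(\rho e^{i\theta}))$, so \eqref{eq:parts} gives
\[
\widetilde H'(\theta)=u(f(\rho e^{i\theta})).
\]
On the other hand, Lemma~\ref{lem:key} shows that
\begin{equation}\label{eq:pos}
c+2\Re q_t(e^{i\theta})\ge0,\quad\text{for all }t,\theta.
\end{equation}
The mean of this kernel with respect to~$t$ is~$c$, because $\int_0^{2\pi}k(e^{-it}w)\,dt=0$ for all $w\in\D$, and so $\int_0^{2\pi}q_t\,dt=0$. Therefore $0\le\widetilde H\le cD(u)$, and
\[
\left|\int_\alpha^\beta u(f(\rho e^{i\theta}))\,d\theta\right|
=|\widetilde H(\beta)-\widetilde H(\alpha)|\le cD(u),\quad\text{for all }\alpha<\beta.
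\]
Letting $\rho\to1$, we deduce by bounded convergence that $D(u\circ f)\le cD(u)$.\qed

\section{Proof of Theorem~A}\label{sec:A}
Let $u$ be the Poisson integral of $\mathbf 1_E-|E|/2\pi$, so that $u(0)=0$. The integral of~$u$ over an arc~$A$ is $|A\cap E|-|A||E|/2\pi$, a difference of two numbers in $[0,|E|]$, and so $D(u)\le|E|$. By Lemma~\ref{lem:Lowner}, the boundary values of $u\circ F_n$ are $\mathbf 1_{F_n^{-1}(E)}-|E|/2\pi$. Applying Theorem~B to $f_n,f_{n-1},\ldots,f_1$ in turn, we obtain
\[
\left||A\cap F_n^{-1}(E)|-\frac{|A||E|}{2\pi}\right|\le D(u\circ F_n)\le|E|\prod_{j=1}^n\frac{2+\la_j}3,
\]
which is \eqref{eq:A}. Finally, if $a\le\la\le1$, then $a\log(1/\la)\le a(1-\la)/\la\le1-\la$, and hence
\[
\frac{2+\la}3\le e^{-(1-\la)/3}\le\la^{a/3}.
\]
This proves Theorem~A, and with it Theorem~\ref{thm:mix}.\qed

\section{Proof of Theorem~C}
Let $f$ be a centred inner function with $|f'(0)|\le\la\le1$, and put $r=|z|$. As in \cite{EFRS}, we start from the Schwarz--Pick lemma for $f(z)/z$, which gives
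\[
|f(z)|\le s:=r\,\frac{r+\la}{1+\la r}.
\]
Since $1-s=(1-r^2)/(1+\la r)$, it follows that, for $p>1$,
\begin{equation}\label{eq:step}
\frac{|f(z)|}{(1-|f(z)|)^p}\le\frac{s}{(1-s)^p}
=\frac{(r+\la)(1+\la r)^{p-1}}{(1+r)^p}\cdot\frac{r}{(1-r)^p}.
\end{equation}

\begin{proof}[Proof of part (a)]
Take $p=1+1/a$ and $a\le\la\le1$. Then $1/\la+(p-1)\la\le p$, so the weighted arithmetic--geometric mean inequality gives
\[
(1+r/\la)(1+\la r)^{p-1}\le(1+r)^p.
\]
Thus the first factor on the right of \eqref{eq:step} is at most~$\la$, and part~(a) follows by applying \eqref{eq:step} to each of $f_1,\ldots,f_n$.
\end{proof}

A one-step inequality of this kind is proved for $r$ near~$1$ in \cite[Section~3]{EFRS}. The simplification here is that it holds for all~$r$.

\begin{proof}[Proof of part (b)]
Take $p=2$. The numbers $r+\la$ and $1+\la r$ have sum $(1+r)(1+\la)$, so the first factor on the right of \eqref{eq:step} is at most $(1+\la)^2/4$. Writing $\Pi=\Pi_n$, we deduce that
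\[
k(|F_n(z)|)\le\Pi^2k(|z|),\quad\text{for }z\in\D.
\]
Now define $q_t$ as in Section~\ref{sec:B}, with $f=F_n$, and let $R=e^{-2\Pi}$. Since $|k(w)|\le k(|w|)$ and $k$ increases on $[0,1)$, we have
\[
|q_t(z)|\le\Pi^2\int_0^R\frac{dr}{(1-r)^2}=\frac{\Pi^2}{e^{2\Pi}-1}\le\frac\Pi2,\quad\text{for }|z|=R.
\]
Consider the harmonic function $V(z)=\Re q_t(z)+\frac14\log|z|$ on the annulus $R\le|z|\le1$. If its minimum were attained at a point $\zeta\in\partial\D$, then the tangential and radial derivatives there would show that $\zeta q_t'(\zeta)$ is real and at most $-1/4$. This is impossible, as $\zeta q_t'(\zeta)\in k(\D)$. The minimum is therefore attained on $|z|=R$, where $V\ge-\Pi/2-\Pi/2$. Hence $\Re q_t\ge-\Pi$ on $\partial\D$.

So \eqref{eq:pos} holds with $c=2\Pi$. No other property of~$c$ was used in Section~\ref{sec:B}, and thus $D(u\circ F_n)\le2\Pi D(u)$. Part~(b) follows on choosing~$u$ as in Section~\ref{sec:A}.
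\end{proof}

\begin{proof}[Proof of part (c)]
Here $F_n$ is a finite Blaschke product with $F_n(1)=1$ and $F_n'(1)=1/\Pi_n$. Let $A$ be an arc centred at~$1$ and let $E=F_n(A)$. The left side of \eqref{eq:A} is then $\big||A|/|E|-|A|/2\pi\big|$, which tends to $\Pi_n$ as $|A|\to0$.
\end{proof}

\section{Entropy: proof of Theorem~D}
We borrow from \cite[Section~5]{EFRS} the idea of grouping the maps into blocks. Fix an integer $L\ge4$, put $n_0=0$, and let $n_i$ be the least index such that $\Pi_{n_i}\le\Pi_{n_{i-1}}/L$, for as long as there is one. Given~$n$, let $m$ be the largest integer with $n_m\le n$. Every factor $(1+\la_j)/2$ is at least $1/2$, so $\Pi_{n_i}\ge\Pi_{n_{i-1}}/(2L)$. Also $\Pi_n>\Pi_{n_m}/L$, and hence
\begin{equation}\label{eq:count}
\Pi_n\ge(2L)^{-m-1}.
\end{equation}
By Theorem~C, part~(b), each block $g_i=f_{n_i}\circ\cdots\circ f_{n_{i-1}+1}$ satisfies
\[
|A\cap g_i^{-1}(E)|\le\frac3L|E|,
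\]
for all measurable sets~$E$ and all arcs~$A$ of length at most $2\pi/L$. Let $I_0,\ldots,I_n$ be arcs of at most this length. Applying the last inequality to $g_1,\ldots,g_m$, and then using \eqref{eq:count}, we find that
\begin{equation}\label{eq:cyl}
\Big|\bigcap_{j=0}^nF_j^{-1}(I_j)\Big|
\le\Big|\bigcap_{i=0}^mF_{n_i}^{-1}(I_{n_i})\Big|
\le\left(\frac3L\right)^m\frac{2\pi}L\le2\pi\,\Pi_n^{\gamma},
\quad\text{where }\gamma=\frac{\log(L/3)}{\log(2L)}.
\end{equation}

If $\mathcal A$ is a partition into $L$ equal arcs, then \eqref{eq:cyl} gives $S_n(\mathcal A)\ge2\pi\gamma ns_n$. If $\eta$ is small enough, depending only on~$L$, then every open $d_n$-ball of radius~$\eta$ lies in an intersection of the form in \eqref{eq:cyl}. The balls of this radius centred at the points of a maximal separated set cover~$X$, so $\log N(n,\eta)\ge\gamma ns_n$. Since $\gamma\to1$ as $L\to\infty$, all three inequalities in Theorem~D follow.\qed

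\end{document}
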